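\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=2.3cm]{geometry}
\allowdisplaybreaks
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\f}{\tfrac}
\renewcommand{\arraystretch}{1.3}

\begin{document}
\title{The Veltman Condition at Three Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The three-loop quadratic divergence of the scalar masses, defined by the pole
at $d=10/3$ in dimensional reduction, is calculated for a general
renormalizable gauge theory. Veltman's condition for the standard model,
previously known through two loops, is thereby extended by one order with its
full dependence on the gauge, top Yukawa and Higgs couplings. The result is
checked against supersymmetric cancellations and against the two-loop photon
self-energy. Its effect on the Higgs mass predicted by a cancellation at the
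Planck scale is estimated.
\end{abstract}

A scalar mass that is not protected by a symmetry receives corrections
proportional to the square of the cutoff $\Lambda$. Veltman \cite{V} observed
that in the standard model the one-loop coefficient,
\begin{equation}
\Delta_1=6\lambda+\f34g_1^2+\f94g_2^2-6h_t^2 ,
\label{d1}
\end{equation}
can vanish. Here $g_1,g_2,g_3$ are the hypercharge, weak and strong couplings,
$h_t$ is the top Yukawa coupling, and the Higgs potential is
$\lambda(H^\dagger H)^2$. Chaichian, Gonzalez Felipe and Huitu \cite{CGH}, whose
$\lambda$ is twice ours, imposed $\Delta_1=0$ at the scale of new physics. For
$\Lambda=10^{15}$--$10^{19}$~GeV they found $m_H\simeq170$--$210$~GeV. The
running of the condition has since been studied with greater accuracy and with
the measured Higgs mass \cite{CEH,Deg,MQ,Jeg}.

Less is known about the corrections to the condition itself. Jack and Jones
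\cite{JJ} identified the $L$-loop coefficient $\Delta_L$ with the residue of the
pole at $d=4-2/L$ in dimensional reduction. Without gauge fields such residues
have been calculated at three and four loops \cite{JJ,AJJ4}. With gauge fields
the highest order we know of is the two-loop result of Al-sarhi, Jack and Jones
\cite{AJJ}. Hamada, Kawai and Oda \cite{HKO} rederived it with a cutoff (see
also \cite{J}):
\begin{align}
\Delta_2={}&-12\lambda^2+\lambda(3g_1^2+9g_2^2-18h_t^2)+9h_t^4
+h_t^2\left(-\f7{12}g_1^2+\f94g_2^2-16g_3^2\right)\nonumber\\
&-\f{87}{16}g_1^4-\f{15}8g_1^2g_2^2-\f{63}{16}g_2^4 .
\label{d2}
\end{align}
They found that the cancellation occurs near $10^{23}$~GeV, or at the Planck
scale if $m_t\simeq170$~GeV. The renormalized three-loop effective potential
\cite{M} is obtained by expanding about $d=4$ and does not display these poles.

In this letter we calculate $\Delta_3$. The result for a general gauge theory is
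Eq.~(\ref{gen}), and that for the standard model is Eq.~(\ref{d3}). At $d=10/3$
all the residues are rational multiples of a single one, so the calculation can
be done by hand, graph by graph. We also exhibit a four-dimensional cutoff in
which these residues are the coefficients of $\Lambda^2$.

\section{Dimensional Poles and Quadratic Divergences}

Consider the one-particle irreducible scalar self-energy at zero momentum in the
massless theory, written in terms of bare couplings. The Lorentz and Dirac
algebra is done in four dimensions. For $L\le3$ this gives an unambiguous
rational function of $s_{ij}=k_i\cdot k_j$, of degree $1-2L$. Its integral in $d$
dimensions, with any infrared regulator, has an ultraviolet pole at
$d_L=4-2/L$. We define $\Delta_L$ as the residue of this pole divided by that of
\begin{equation}
I_L=\int\!\frac{d^dp}{(2\pi)^d}\frac{b(p)^{L-1}}{p^2},\qquad
b(p)=\int\!\frac{d^dk}{(2\pi)^d}\frac1{k^2(p-k)^2}.
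\end{equation}
For $L=1,2$ this is the normalization of (\ref{d1}) and (\ref{d2}).

One- and two-loop integrals have poles only at integer $d$. At $d=10/3$ there
are therefore no subdivergences, and counterterm graphs and factorized graphs
have no residue. The residue of any other graph is found by fixing the momentum
$p$ of one line and doing the two remaining massless integrals \cite{IRR}. We
set $p^2=1$ and use
\begin{equation}
G(a,a')=\int\!\frac{d^dk}{\pi^{d/2}}\frac1{x^ax'^{a'}}
=\gamma(a)\gamma(a')\gamma(d-a-a'),\qquad
\gamma(a)=\frac{\Gamma(d/2-a)}{\Gamma(a)},
\end{equation}
where $x=k^2$ and $x'=(p-k)^2$. At $d=10/3$,
\begin{equation}
G(1,1)=3\Gamma(\f23)^2,\qquad G(2,1)=G(1,\f13)=-\f13G(1,1).
\label{G}
\end{equation}
A line whose propagator is squared will be called dotted. In units of $b$, a
one-loop bubble with a given numerator has the value
\begin{equation}
\begin{array}{l|ccccc}
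\text{numerator}&1&x&x'&k\cdot p&4k_\perp^2\\ \hline
\text{no dot}&1&0&0&\f12&-1\\
\text{dot on }x&-\f13&1&0&\f13&\f73\\
\text{dot on }x'&-\f13&0&1&-\f23&\f73
\end{array}
\label{bub}
\end{equation}
since $2k\cdot p=1+x-x'$ and $4k_\perp^2=4x-(1+x-x')^2$.

Four three-loop vacuum topologies do not factorize: the ring of two one-loop
self-energies, the five-line graph, the four-line graph and the tetrahedron. The
five-line graph consists of two bubbles and a central line. With unit numerator
it is $I_3$ and has value 1. The four-line graph with one dot has value
$G(1,\f13)/G(1,1)=-\f13$. For the tetrahedron we need two rules.

(a) A numerator linear in the six squared momenta is evaluated by setting all of
them to 1, because each term gives $I_3$.

(b) Let the numerator be quadratic and let the line with squared momentum $e$ be
dotted. Denote opposite lines by a bar, and let $f$ be adjacent to $e$. Then
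\begin{equation}
e^2,\ ef,\ e\bar e\to1,\qquad f\bar f\to-\f13,\qquad
\bar e^2\to-\f12,\qquad f^2\to\f23 .
\label{tet}
\end{equation}
The first two entries are the five- and four-line graphs. In the last two, the
five-line graph has the numerator $(k-l)^2\to k^2+l^2-2(k\cdot p)(l\cdot p)$, and
(\ref{bub}) gives $-2\cdot\f12\cdot\f12$ and $1-2\cdot\f13\cdot\f12$. All other
monomials cancel two adjacent lines and give factorized graphs.

The relation of these poles to a cutoff beyond one loop has been questioned
\cite{K}. It can be made explicit with the condition $\det s<\Lambda^{2L}$, which
does not depend on the routing of momenta. As in the Baikov representation
\cite{B}, the measure is
\[
\prod_i\frac{d^dk_i}{\pi^{d/2}}=
\frac{(\det s)^{(d-L-1)/2}}{\Gamma_L(d/2)}\prod_{i\le j}ds_{ij},\qquad
\Gamma_L(a)=\pi^{L(L-1)/4}\prod_{j=0}^{L-1}\Gamma(a-\f j2).
\]
Put $s=\rho\hat s$ with $\det\hat s=1$. The integral over $\hat s$, whose power
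subdivergences are removed by analytic continuation, does not depend on $d$. The
radial integral is $\int d\rho/\rho$ at $d=d_L$, and $\int d\rho=\Lambda^2$ at
$d=4$. With this cutoff the integrals are thus in the ratio of their residues,
and
\begin{equation}
\delta m^2=\Lambda^2\sum_{L=1}^3\frac{c_L\Delta_L}{(16\pi^2)^L},\qquad
c_L=\left.\frac{G(1,1)^{L-1}\,\Gamma_L(d/2)}{\Gamma(d/2)\,\Gamma_L(2)}\right|_{d=d_L}.
\label{cut}
\end{equation}
Explicitly, $c_1=1$, $c_2=2\pi$ and
$c_3=2^{5/3}\sqrt3\,\pi\,\Gamma(\f23)^3\simeq42.9$. Other cutoffs give other
constants, and they may also weight the graphs differently \cite{K}.

\section{Three-loop graphs in a general gauge theory}

We take real scalars with potential $\lambda_{abcd}\phi_a\phi_b\phi_c\phi_d/4!$,
Weyl fermions, and a gauge group with at most one $U(1)$ factor. The Hermitian
generators, which include the gauge couplings, are $\theta^A$ for the scalars,
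$t^A$ for the fermions and $T^A_{BC}=-if^{ABC}$ for the adjoint representation.
Fermionic matrices act on the doubled space $(\psi,\psi^\dagger)$. On this space
the mass matrix is $y^a\phi_a$, and gauge invariance reads
\begin{equation}
[t^A,y^a]=y^b\theta^A_{ba}.
\label{gi}
\end{equation}
We write $\Tr$ for the trace over scalars and $\tr$ for half the trace over the
doubled space. Dirac traces are normalized to 1. Their parity-odd parts drop
out: with one fermion loop there are too few momenta to saturate an $\epsilon$
tensor, and with two loops each such part vanishes in its own bubble integral.

For the gauge factor $i$, let $C_i$, $C_{Fi}$, $N_i$ be the scalar, fermion and
adjoint Casimirs. Let $\Tr\theta^A\theta^B=S^h_i\delta^{AB}$ and
$\tr t^At^B=S^f_i\delta^{AB}$. A subscript $A$ on these quantities refers to the
factor containing the generator $A$. We put
\[
C=\sum_iC_i,\quad \hat C=\sum_iN_iC_i,\quad \check C=\sum_iN_i^2C_i,\quad
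Y_{ab}=\tr y^ay^b,\quad X=y^cy^c,
\]
and define $C_F$ and $\hat C_F$ in the same way.

The self-energy is twice the quadratic term of the effective potential. We shift
$\phi=n+h$, with $n$ a constant unit vector, and expand to second order in $n$.
An index 0 means contraction with $n$. A product of scalar matrices with no
trace and no indices means its $00$ element. We use the Feynman gauge, with
gauge-fixing term $\f12(\partial\cdot A^A+v^A\cdot h)^2$, where
$v^A=i\theta^An$. The background generates the mass terms
\[
\mu_{cd}=\f12\lambda_{00cd}+v^A_cv^A_d,\qquad M^{AB}=v^A\cdot v^B,\qquad m=y^0 .
\]
Here $\mu$ is the squared mass of the scalars, $M$ that of the vectors and of
the ghosts $\omega$, and $m$ is the fermion mass. The background also generates
the vertices
\begin{equation}
\f16\lambda_{0cde}h_ch_dh_e+u^{AB}_ch_c\,(A^A\cdot A^B+\bar\omega^A\omega^B),
\qquad u^{AB}_c=(\theta^A\theta^B)_{0c}.
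\label{lin}
\end{equation}
We set $U^{AB}=u^{AB}+u^{BA}$.

Our signs are those of the expansion of $e^{-S}$ in Euclidean space. A line going
from $k$ to $k'$ couples to a vector through $-\theta^A(k+k')_\nu$ for scalars,
$-T^Ak'_\nu$ for ghosts and $-t^A\gamma_\nu$ for fermions. With the fermion
propagator written as $\slashed k/k^2$, the Yukawa and mass vertices are $iy^a$
and $im$. The three-vector vertex is
$-if^{ABC}[\delta_{\nu_1\nu_2}(p_1-p_2)_{\nu_3}+\text{cyclic}]$, with incoming
momenta. Scalar, fermion and ghost loops carry the factors $\f12$, $-2$ and $-1$.
The graphs fall into three classes.

\medskip
\noindent{\em Rings.} These contribute the second-order part of
\begin{equation}
-\f12\Tr_{h,A}(D\Pi)^2+\Tr_\omega(D\Pi)^2+2\tr(S\Sigma)^2 ,
\label{ring}
\end{equation}
where $D$ and $S=(i\slashed p+m)^{-1}$ are the massive propagators, and $\Pi$
and $\Sigma$ are the one-loop self-energies. We give the latter in units of $b$.

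In the scalar self-energy, the fermion loop has the numerator $1-x-x'$. The
scalar--vector loop has $-(2+2x-x')$, with $x$ the scalar line. With $Z=Y-2C$,
Eq.~(\ref{bub}) gives
\begin{align*}
\Pi_{cd}={}&Z_{cd}-\f12\lambda_{0cef}\lambda_{0def}
-4u_c^{AB}u_d^{AB}-3u_c^{AB}u_d^{BA}\\
&+\left(\f43\theta^A\mu\theta^A-\f53M^{AB}\theta^A\theta^B\right)_{cd}
+\tr\left(2y^cmy^dm+\f83m^2y^cy^d\right).
\end{align*}
The scalar ring is therefore
\begin{align}
R_h={}&\Tr\mu Z\left(Z-\f43C\right)+\f12\lambda_{0cef}Z_{cd}\lambda_{0def}
+Z\left(7C^2-\f32\hat C\right)\nonumber\\
&+\f53M^{AB}\Tr\theta^A\theta^BZ-Z_{cd}\tr\left(2y^cmy^dm+\f83m^2y^cy^d\right).
\label{Rh}
\end{align}

The massless vector self-energy is transverse, so only transverse parts enter
(\ref{ring}). Let $P$ be the four-dimensional transverse projector, and
$\tilde P$ the $d$-dimensional one divided by $d-1$. The traces of $P^2$,
$P\tilde P$ and $\tilde P^2$ are $3$, $1$ and $\f37$. The scalar, fermion and
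vector-plus-ghost loops have the numerators
\[
-2k_\perp k_\perp,\qquad 4k_\perp k_\perp+(1-x-x')P,\qquad
-4k_\perp k_\perp-\f12(4+x+x')P,
\]
where $k_\perp k_\perp\to k_\perp^2\tilde P$. At zeroth order
$\Pi=\alpha_iP+\sigma_i\tilde P$, with
\[
\alpha_i=S^f_i-2N_i,\qquad \sigma_i=\f12S^h_i-S^f_i+N_i .
\]
The second-order part, traced over the factor $i$, is
$\alpha_i'P+\sigma_i'\tilde P$. With $F_i=\tr m^2C_{Fi}$,
\begin{align*}
\alpha_i'&=\f83F_i-(2F_i-YC_i)-(4C-N_i)C_i-\f13N_iC_i,\\
\sigma_i'&=\f73\left(\Tr\mu C_i-2F_i+2N_iC_i\right).
\end{align*}
The four terms of $\alpha_i'$ come from a dotted fermion line, one mass vertex on
each fermion line, two $hAA$ vertices, and a dotted vector or ghost line. Hence
\begin{equation}
R_A=\sum_i\left[C_i\left(3\alpha_i^2+2\alpha_i\sigma_i+\f37\sigma_i^2\right)
-(3\alpha_i+\sigma_i)\alpha_i'-\left(\alpha_i+\f37\sigma_i\right)\sigma_i'\right].
\end{equation}

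The scalar--vector mixing is $p_\nu[Y-(3C-\f34N_A)+\f14N_A]\theta^An$, from the
fermion, scalar--vector and ghost loops. The ghost self-energy is $-\f12N_i$ at
zeroth order, and its second-order part has the trace
$-\f13N_iC_i-(C-\f12N_i)C_i$. These two rings give
\begin{equation}
R_\omega=-\sum_iC_i(Y-3C+N_i)^2+C\hat C-\f23\check C .
\end{equation}

For the fermions $\Sigma=i\slashed p(\zeta+\zeta')+w$, where
\begin{gather*}
\zeta=\f12X+C_F,\qquad w=4t^Amt^A-y^cmy^c,\\
\zeta'=-\f13\left(y^cm^2y^c+2t^Am^2t^A\right)
+\f23\left(\mu_{cd}y^cy^d+2M^{AB}t^At^B\right).
\end{gather*}
Then $S\Sigma=\zeta+i\slashed p(m\zeta-w)+\zeta'-m^2\zeta+mw$, so that
\begin{equation}
R_\psi=2\tr\left(2\zeta\zeta'-2m^2\zeta^2+4\zeta mw-m\zeta m\zeta-w^2\right).
\label{Rpsi}
\end{equation}

\medskip
\noindent{\em Other graphs with one squared mass.} The remaining massless graphs
are listed in Table~\ref{t1}. We omit the five-line graphs that contain an $hh$
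bubble: they vanish because an undotted $hh$ bubble has $\int(2k-p)_\nu=0$, or
because $f^{ABC}\{\theta^A,\theta^B\}=0$.

A closed line in a tetrahedron is a square or a triangle. Let $k_i$ be its
consecutive momenta, $x_i=k_i^2$ and $x=\sum x_i$. A square has the chords
$z_1=(k_1-k_2)^2$ and $z_2=(k_2-k_3)^2$, and we define
\begin{align*}
n_1&=4(k_1\cdot k_2)(k_3\cdot k_4)=(x_1+x_2-z_1)(x_3+x_4-z_1),\\
n_2&=4(k_1\cdot k_4)(k_2\cdot k_3)=(x_1+x_4-z_2)(x_2+x_3-z_2),\\
n_3&=4(k_1\cdot k_3)(k_2\cdot k_4)=(x_2+x_4-z_1-z_2)(x_1+x_3-z_1-z_2).
\end{align*}
A triangle has the spokes $z_1=(k_2-k_3)^2$ and cyclic permutations. With
$z=\sum z_i$ and $r=k_1+k_2-2k_3$,
\begin{align*}
n_h&=\sum_{\rm cyc}[(k_2+k_3)\cdot(k_3+k_1)]\,[r\cdot(k_1+k_2)]
=x^2+2xz-\f12z^2-\sum_i(3x_i^2+2x_iz_i),\\
n_y&=\tr\slashed k_1\slashed k_3\slashed k_2\slashed r
=\f12x_3(x_1+x_2)+\f12(x_1z_1+x_2z_2)+x_3(z_1+z_2-z_3-x_3)-z_1z_2,
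\end{align*}
and $n_\psi=-2\sum_{\rm cyc}n_y$. Four three-vector vertices contract to
\[
n_A=-\f32\sum e^2+\f32\sum ef+27\sum e\bar e ,
\]
where the sums run over the 6 lines, the 12 adjacent pairs and the 3 opposite
pairs.

\begin{table}[t]
\centering\small
\begin{tabular}{r|l|l|l|l}
&graph&weight&numerator&value with one dot\\ \hline
1&$h$ square, $AA$&$\f18\Tr\theta^A\theta^B\theta^A\theta^B$
&$(x-z_1-2z_2)(x-2z_1-z_2)$&$h:\f{13}6,\ A:-\f{14}3$\\
2&$h$ triangle, $AAA$&$\f1{12}\Tr\hat C$&$n_h$&$h:\f{35}{12},\ A:-\f56$\\
3&$\psi$ square, $AA$&$\tr t^At^Bt^At^B$&$n_3$&$\psi:\f23,\ A:-\f32$\\
4&$\psi$ square, $Ah$&$\tr t^Ay^ct^Ay^c$&$n_2$
&$\psi:\f43,\ A:-\f76,\ h:-\f{11}3$\\
5&$\psi$ square, $hh$&$-\f12\tr y^cy^dy^cy^d$&$\f14(n_1+n_2-n_3)$
&$\psi:\f12,\ h:-\f56$\\
6&$\psi$ triangle, $AAA$&$-\f13\tr\hat C_F$&$n_\psi$&$\psi:-\f{10}3,\ A:\f53$\\
7&$\psi$ triangle, $hhA$&$2\theta^A_{dc}\tr y^dy^ct^A$&$n_y$
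&$\psi:\f12,\f12,\f23,\ h:0,\ A:-\f56$\\
8&$A$ tetrahedron&$\f1{48}\mathcal N$&$n_A$&$\f{41}4$\\
9&$\omega$ square, $AA$&$-\f1{32}\mathcal N$&$n_3$&$\omega:\f23,\ A:-\f32$\\
10&$\omega$ triangle, $AAA$&$\f1{48}\mathcal N$&$n_\psi$&$\omega:-\f{10}3,\ A:\f53$\\
11&five lines, $hhAA$&$-\f12\Tr(2C^2-\f12\hat C)$&$(p+k)\cdot(p+l)$
&$h:\f94,0,0,\ A:-\f32$\\
12&five lines, $AAAA$&$-\f{81}{16}\mathcal N$&$p^2$&centre: 1, others: $-\f13$\\
13&four lines, $hhhh$&$\f1{48}\lambda_{abcd}\lambda_{abcd}$&1&$-\f13$\\
14&four lines, $hhAA$&$\Tr(2C^2-\f12\hat C)$&1&$-\f13$\\
15&four lines, $AAAA$&$\f94\mathcal N$&1&$-\f13$
\end{tabular}
\caption{Massless contributions to minus the effective potential, with
$\mathcal N=\sum_AN_A^2$. Chords and spokes are listed in the order of the $z_i$.
In row 11, $p,k,l$ are the scalar momenta. In row 12 each bubble has been
symmetrized in its two momenta. The last column follows from (\ref{bub}) and
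(\ref{tet}).}
\label{t1}
\end{table}

Each line of each graph contributes to $\Delta_3$ twice the product of the weight
and the value, with the squared mass of that line inserted in the weight. We use
(\ref{gi}) in row 7, and
$\theta^A\theta^B\theta^A=(C-\f12N_B)\theta^B$ and its fermionic analogue
elsewhere. The sums over the scalar lines, the vector and ghost lines, and the
fermion lines are
\begin{align}
K_h={}&\mu_{cd}\Big[-\f1{18}\lambda_{cefg}\lambda_{defg}
+\left(\f{13}6\hat C-5C^2\right)_{cd}
+\tr\left(\f53y^cy^ey^dy^e-\f{22}3t^Ay^ct^Ay^d\right)\Big],\label{Kh}\\
K_A={}&M^{AB}\Big[\Tr\theta^A\theta^BC
-\tr t^At^B\left(6C_F+\f{10}3X\right)+\tr t^Ay^ct^By^c\Big]\nonumber\\
&-\sum_iN_iC_i\left(\f1{12}S_i^h+\f13S_i^f+\f14N_i\right),\\
K_\psi={}&\tr m^2\Big[\f{16}3C_F^2+4\hat C_F-2y^cy^dy^cy^d
+4t^Ay^ct^Ay^c+4C_FX+\f83y^cC_Fy^c\Big].\label{Kpsi}
\end{align}
For example, rows 8, 9, 10, 12 and 15 give the last coefficient of $K_A$ as
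$2(\f{41}{32}+\f1{96}-\f5{48}+\f{27}{16}-3)=-\f14$.

\medskip
\noindent{\em Other graphs with two vertices linear in $n$.} These vertices are
taken from (\ref{lin}), or are mass vertices on distinct fermion lines. No line
is dotted. A five-line graph therefore equals its constant numerator, and a
tetrahedron is evaluated by rule (a). Under that rule consecutive momenta have
scalar product $\f12$, and opposite momenta are orthogonal. We need the
invariants
\begin{align*}
\ell_1&=\lambda_{0cde}\lambda_{defg}\lambda_{0cfg},&
\ell_2&=\lambda_{0cde}\theta^A_{cf}\theta^A_{dg}\lambda_{0fge},\\
\ell_3&=\lambda_{0cde}U_c^{AB}(\theta^A\theta^B)_{de},&
\ell_4&=\lambda_{0cde}\tr my^cy^dy^e ,
\end{align*}
and four more, which the commutation relations reduce to Casimirs:
\begin{align*}
e_1&=U^{AE}\theta^E\theta^BU^{AB}=4C^3-2C\hat C+\f14\check C,&
e_2&=U^{AB}\theta^ET^E_{BC}U^{AC}=-2C\hat C+\f34\check C,\\
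e_3&=U^{AB}T^E_{AC}T^E_{BD}U^{CD}=-\f12\check C,&
e_4&=u^{BC}\theta^Au^{CD}T^A_{DB}=\f12C\hat C-\f14\check C .
\end{align*}

\begin{table}[t]
\centering\small
\begin{tabular}{l|l|l}
vertices&tetrahedra&five-line graphs\\ \hline
$m,m$ in row 3&$4\tr mt^Amt^Bt^At^B$&\\
$m,m$ in row 4&$2\tr mt^Amy^ct^Ay^c-4\tr my^cmt^Ay^ct^A$&\\
$m,m$ in row 5&$\tr my^cmy^dy^cy^d$&\\
$m,m$ in row 6&$6N_A\tr mt^Amt^A$&\\
$m,m$ in row 7&$\theta^A_{dc}\tr(2my^dy^cm-my^dmy^c-y^dmy^cm)t^A$&\\
$m,\ hhh$&$\ell_4$&\\
$m,\ hAA$&$2U_c^{AB}\tr[t^A,[t^B,m]]y^c=Y(4C^2-\hat C)$&\\ \hline
$hhh,\ hhh$&$\f14(-1)\ell_2$&$-\f18\ell_1$\\
$hhh,\ hAA$&$\f12(\f52)\ell_3$&$-2\ell_3$\\
$hAA,\ hAA$&$\f12(2)(e_1+e_2)-\f12(3)e_2+\f14(-18)e_3$&$-2(2e_1+e_2)+3e_3$\\
$hAA,\ h\bar\omega\omega$&$\f12(\f12)e_3$&\\
$h\bar\omega\omega,\ h\bar\omega\omega$&$-(\f12)e_4$&
\end{tabular}
\caption{Contributions to minus the effective potential with two vertices linear
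in $n$. For the bosonic tetrahedra the number in parentheses is the momentum
factor. The three $hAA,hAA$ tetrahedra have three, two and one scalar lines, and
the two five-line graphs have a central vector and a central scalar. The ghost
square with an $h$ chord vanishes by rule (a).}
\label{t2}
\end{table}

The graphs are listed in Table~\ref{t2}. Multiplying them by $-2$ and using
(\ref{gi}), we obtain from the upper and lower parts of the table
\begin{align}
J_f={}&-2\tr my^cmy^dy^cy^d-\tr mt^Amt^A(8C_F+8N_A+4X)\nonumber\\
&+4\tr my^cm\left(y^cC_F+t^Ay^ct^A\right)-2\ell_4-2Y(4C^2-\hat C),\label{Jf}\\
J_b={}&\f14\ell_1+\f12\ell_2+\f32\ell_3+24C^3-\f{43}2C\hat C+\f{15}4\check C .
\label{Jb}
\end{align}

This exhausts the graphs. The three-loop quadratic divergence of the general
theory is
\begin{equation}
\boxed{\ \Delta_3=R_h+R_A+R_\omega+R_\psi+K_h+K_A+K_\psi+J_f+J_b\ }
\label{gen}
\end{equation}
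with the terms given in (\ref{Rh})--(\ref{Jb}). It is a quadratic form in $n$,
and so determines the whole scalar mass matrix.

\section{Supersymmetric cancellations and other checks}

Supersymmetry was not used in deriving (\ref{gen}), so the absence of quadratic
divergences in supersymmetric theories is an independent test.

Take first an $N=1$ theory with a simple gauge group and no superpotential.
Define the invariants of the matter representation $R$ by
\[
\tr_Rt^At^B=T\delta^{AB},\qquad \tr_Rt^At^BC=T'\delta^{AB},\qquad
a=n^\dagger t^At^Bt^Cn\,\tr_Rt^{(A}t^Bt^{C)} .
\]
In this theory $Z=\sigma=y^cy^ay^c=0$, $\alpha=T-N$, $\Tr\mu=2C$ and $w=2Nm$. On
the matter fermions and gauginos $X=(2C,2T)$ and $\zeta=(2C,T+N)$. The $D$-term
potential gives
\begin{gather*}
\lambda_{0cde}\lambda_{0cde}=6C^2-3CN+6CT,\qquad \ell_2=-2C^3+C^2N-2CT',\\
\ell_1=16C^3-18C^2N+5CN^2+8C^2T-6CNT+4CT^2+4CT'+8a,\\
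\ell_3=4C^3-5C^2N+\f32CN^2+4a,\qquad \ell_4=C(2C-N)^2+CNT+4a .
\end{gather*}
Then $R_h=0$, and the other terms have the coefficients
\[
\begin{array}{c|cccccccc}
&C^3&C^2N&CN^2&C^2T&CNT&CT^2&CT'&a\\ \hline
R_A&0&-4&7&4&-10&3&0&0\\
R_\omega&-1&3&-\f53&0&0&0&0&0\\
R_\psi&-\f{32}3&\f{80}3&-\f43&-\f{16}3&\f{32}3&-4&\f{16}3&0\\
K_h&-\f{32}3&-10&0&-\f23&0&0&0&0\\
K_A&0&0&-\f{79}{12}&0&-\f{31}6&0&-\f{32}3&0\\
K_\psi&\f{40}3&\f{40}3&\f{28}3&0&12&0&\f{16}3&0\\
J_f&-24&4&-14&0&-6&0&0&-8\\
J_b&33&-33&\f{29}4&2&-\f32&1&0&8
\end{array}
\]
All eight columns sum to zero.

To test $R_h$ and the crossed Yukawa graphs, take a $U(1)$ theory with
superpotential $\sqrt\eta\,\Phi_1\Phi_2\Phi_3$ and charges $q_1+q_2+q_3=0$. Let
$n$ lie along $\Phi_1$, and put $C=q_1^2$ and $Q=q_2q_3$. Now $Z=\eta$. One has
$w=\eta m$ on $\psi_1$ and the gaugino, and $w=(2C-4Q)m$ on $\psi_2$ and $\psi_3$.
Collecting all terms that contain $\mu$ in the first row, we find for the
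$\eta$-dependent part
\[
\begin{array}{c|cccccc}
&\eta^3&\eta^2C&\eta^2Q&\eta C^2&\eta CQ&\eta Q^2\\ \hline
\mu\text{ terms}&6&2&4&-4&4&0\\
R_h&\f23&-6&\f{16}3&\f{20}3&-2&0\\
R_A&0&0&0&-\f{10}3&-2&\f{16}3\\
R_\omega&0&-1&0&2&0&0\\
R_\psi&-\f{26}3&-4&-\f83&\f83&\f{32}3&-\f83\\
K_A&0&0&0&-\f{34}3&\f{34}3&0\\
K_\psi&0&18&-\f{68}3&\f{112}3&-48&\f{40}3\\
J_f&-4&-10&16&-32&44&-16\\
J_b&6&1&0&2&-18&0
\end{array}
\]
These six columns also sum to zero.

A test without supersymmetry is provided by massless QED. With $d$-dimensional
algebra and unit charge, the trace of the two-loop photon self-energy is
\cite{Gr}
\[
\Pi_{\nu\nu}=\frac{2(d-2)}{d-4}\left[d^2-7d+16
-\frac{4(d-3)(d^2-4d+8)}{d-4}\,\frac{G(1,2-d/2)}{G(1,1)}\right]b^2 ,
\]
which equals $\f8{27}b^2$ at $d=10/3$. To pass from our algebra to the
$d$-dimensional one, we add $j=d-4$ neutral scalars with
$\{y^a,y^b\}=2\delta^{ab}$. The terms of (\ref{gen}) that have one fermion loop
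and multiply $M$ or $\mu$ are minus the two-loop self-energies. They equal
$\f23(j-2)$ for the photon and $-\f23(j+4)$ for each scalar. At $j=-\f23$ this
gives $-\f23(j-2)+\f23j(j+4)=\f8{27}$, as required.

Finally, $\Delta_3$ is an on-shell quantity and should not depend on the gauge.
We check this for the terms of order $\lambda^2g^2$. In the Landau gauge $\mu$
has no gauge term, $Z=-\f73C$, and the momentum factor of $\ell_2$ in
Table~\ref{t2} is $-\f13$. Since
$\ell_2=\f16C\lambda_{0cde}\lambda_{0cde}-\f12\lambda_{0cef}C_{cd}\lambda_{0def}$
for $n$ in an irreducible multiplet, both gauges give
$\f1{36}C\lambda_{0cde}\lambda_{0cde}-\f54\lambda_{0cef}C_{cd}\lambda_{0def}$.

\section{The standard model and the Higgs mass}

As in \cite{CGH,HKO}, we keep three generations and only the top Yukawa
coupling. Let $a_i=g_i^2$ and $\tau=h_t^2$. Then
$\lambda_{abcd}=2\lambda(\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}
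+\delta_{ad}\delta_{bc})$, and
\begin{gather*}
C=\f14a_1+\f34a_2,\quad \hat C=\f32a_2^2,\quad \check C=3a_2^3,\quad
Y=3\tau,\quad \Tr\mu=6\lambda+C,\\
N_i=(0,2a_2,3a_3),\qquad S_i^h=(a_1,a_2,0),\qquad S_i^f=(10a_1,6a_2,6a_3).
\end{gather*}
On the third-generation quark doublet and on $t_R$ one has $X=(\tau,2\tau)$, and
$\tr m^2=\f32\tau$ on each. Their Casimirs are
\[
C_L=\f1{36}a_1+\f34a_2+\f43a_3,\qquad C_R=\f49a_1+\f43a_3,\qquad C_+=C_L+C_R .
\]
Furthermore $y^cy^ay^c=0$ and $t^Ay^at^A=\kappa y^a$, where
$\kappa=\f19a_1+\f43a_3$. The remaining traces are
\begin{align*}
B_h&=M^{AB}\Tr\theta^A\theta^B=\f14a_1^2+\f34a_2^2,\qquad
\tau B_t=M^{AB}\tr t^At^BX=\tau\left(\f{17}{24}a_1^2+\f98a_2^2\right),\\
B_f&=M^{AB}\tr t^At^BC_F=\f{95}{72}a_1^3+\f38a_1^2a_2+\f38a_1a_2^2
+\f{27}8a_2^3+\f{11}6a_1^2a_3+\f92a_2^2a_3 .
\end{align*}
The one-loop self-energies of Section 2 also give the two-loop coefficient,
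\[
\Delta_2=-\Tr\mu Z-\sum_iC_i(3\alpha_i+\sigma_i+N_i)
-\f16\lambda_{0cde}\lambda_{0cde}-7C^2+\f32\hat C+\tr(4m^2\zeta-2mw).
\]
With the above data this reproduces every term of (\ref{d2}).

At three loops the same substitution gives
\begin{align*}
R_h={}&(3\tau-2C)\left(36\lambda^2+18\lambda\tau-12\tau^2-20\lambda C+3\tau C
+\f{11}3C^2-\f32\hat C+\f53B_h\right),\\
R_A={}&-\lambda\left(\f{83}4a_1^2+\f{21}4a_2^2\right)
-\tau\left(\f{131}{24}a_1^2+\f{39}8a_2^2+16a_3^2\right)\\
&+C\left(\f{409}{24}a_1^2+\f{53}8a_2^2\right)+\f{4163}{112}a_1^3-\f{57}{16}a_2^3,\\
R_\omega={}&-9C(\tau-C)^2-6\tau\hat C+7C\hat C-\f53\check C,\\
R_\psi={}&-\f{29}2\tau^3+\tau^2(72\kappa-18C_L-21C_R)
+(6\lambda+C)(6\tau^2+4\tau C_+)\\
&+\tau\left(48\kappa C_+-96\kappa^2-10C_L^2-10C_R^2-6C_LC_R+\f83B_t\right)
+\f{16}3B_f,\\
K_h={}&(6\lambda+C)\left(-4\lambda^2-5C^2+\f{13}6\hat C-22\tau\kappa\right),\\
K_A={}&CB_h-6B_f-\tau\left(\f73B_t+\f32B_h\right)-\f{31}8a_2^3,\\
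K_\psi={}&\tau\left(8C_L^2+8C_R^2+6\hat C+48a_3^2\right)
+\tau^2(18\kappa+14C_L+16C_R),\\
J_f={}&-\tau\left(12\kappa C_++96a_3^2+24C^2-6\hat C\right)
-18\tau^2\kappa-36\lambda\tau^2,\\
J_b={}&144\lambda^3-12\lambda^2C+3\lambda(2B_h+4C^2-\hat C)
+24C^3-\f{43}2C\hat C+\f{15}4\check C .
\end{align*}
Their sum is the three-loop coefficient of the standard model:
\begin{equation}
\boxed{
\begin{aligned}
\Delta_3={}&120\lambda^3+\lambda^2\left(108h_t^2-22g_1^2-66g_2^2\right)\\
&+\lambda\left[54h_t^4-h_t^2\left(\f{82}3g_1^2+54g_2^2+112g_3^2\right)
-\f{143}8g_1^4+\f{33}4g_1^2g_2^2+\f{213}8g_2^4\right]\\
&-\f{101}2h_t^6+h_t^4\left(\f{79}6g_1^2+\f{39}2g_2^2+84g_3^2\right)\\
&+h_t^2\left(-\f{5593}{1296}g_1^4+\f78g_1^2g_2^2+\f{15}{16}g_2^4
-\f{164}{27}g_1^2g_3^2+12g_2^2g_3^2-\f{1120}9g_3^4\right)\\
&+\f{244619}{6048}g_1^6+\f{399}{32}g_1^4g_2^2-\f{45}{32}g_1^2g_2^4
-\f{293}{32}g_2^6-\f{11}9g_1^4g_3^2-3g_2^4g_3^2 .
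\end{aligned}}
\label{d3}
\end{equation}

Following the proposal of \cite{CGH}, we now require (\ref{cut}) to vanish for
the couplings at the scale $\Lambda$. Solving for the Higgs coupling through
three-loop order gives
\begin{equation}
\lambda=\lambda_0-\frac{c_2\Delta_2}{6(16\pi^2)}
+\frac{c_2^2\,\Delta_2\,\partial_\lambda\Delta_2-6c_3\Delta_3}{36(16\pi^2)^2},
\qquad \lambda_0=h_t^2-\f18g_1^2-\f38g_2^2 ,
\label{lam}
\end{equation}
where the right-hand side is evaluated at $\lambda=\lambda_0$. The first term is
the boundary condition of \cite{CGH}. Setting (\ref{lam}) to zero extends in the
same way the condition used there for Coleman--Weinberg symmetry breaking, in
which the quartic coupling vanishes at $\Lambda$.

To estimate the size of the new term, we take the Planck-scale couplings of
\cite{But} for $m_t=173.34$~GeV and $m_H=125.15$~GeV. They are $g_1=0.4767$,
$g_2=0.5055$, $g_3=0.4873$, $h_t=0.3825$ and $\lambda=-0.0143$, and give
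\[
\Delta_1\simeq-0.22,\qquad \Delta_2\simeq-0.95,\qquad \Delta_3\simeq-0.08 .
\]
The three coefficients have the same sign, so no positive $c_2$ and $c_3$ produce
a cancellation at these couplings. The term $h_t^2g_3^4$ alone contributes about
$-1.0$ to $\Delta_3$. A calculation restricted to the leading strong correction
would therefore overestimate $|\Delta_3|$ by more than a factor of ten.

With the same gauge and Yukawa couplings and the cutoff of Section 1, the three
terms of (\ref{lam}) are $0.022$, $0.006$ and $8\times10^{-5}$. The Planck-scale
value of $\lambda$ changes by about $0.003$ per GeV of Higgs mass \cite{HKO,But}.
The two-loop term thus raises the predicted mass by roughly 2~GeV, and the
three-loop term by a few hundredths of a GeV. These figures are only estimates.
They depend on the cutoff, and they identify bare with $\overline{\rm MS}$
couplings, which neglects matching terms of the size of the two-loop correction
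\cite{HKO}. Neither approximation enters (\ref{gen}) or (\ref{d3}).

In summary, we have obtained the three-loop quadratic divergence for a general
renormalizable gauge theory and for the standard model. At the Planck scale the
new term is small, and it does not bring the Higgs mass required by Veltman's
condition closer to the measured one. For extensions of the standard model in
which the cancellation is arranged at a lower scale with larger couplings, the
corresponding correction follows from (\ref{gen}) by substitution.

\end{document}
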